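\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hop}{\mathbb{H}}
\newcommand{\Sop}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\hist}{hist}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Abacus-histories and polytope formulas for\\
Hall--Littlewood and Catalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loehr and Warrington wrote the Hall--Littlewood function $H_\nu$ as a signed
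sum over abacus-histories. When $\nu$ has at most three parts, they canceled
the negative terms and obtained an explicit formula for the Schur
coefficients. We extend both results to all partitions. The surviving
histories correspond bijectively to semistandard tableaux, and they are
exactly the lattice points of a convex polytope whose inequalities we give in
closed form. Shape and charge are linear on this polytope, so each
coefficient of each Kostka--Foulkes polynomial counts the lattice points in a
slice. We also construct such a polytope for every Catalan function of
partition weight, with inequalities read from a matrix product.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Hall--Littlewood function indexed by a partition
$\nu=(\nu_1\geq\cdots\geq\nu_n\geq 0)$ can be grown from the constant $1$ by
Jing's creation operators~\cite{Jing}:
\begin{equation}\label{eq:create}
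 H_\nu=\Hop_{\nu_1}\circ\cdots\circ\Hop_{\nu_n}(1),\qquad
 \Hop_m=\sum_{c\geq 0}q^c\,\Sop_{m+c}\circ h_c^{\perp}.
\end{equation}
Here $\Sop_m$ is the Bernstein operator and $h_c^\perp$ is adjoint to
multiplication by $h_c$. The coefficient of $s_\lambda$ in $H_\nu$ is the
\emph{Kostka--Foulkes polynomial} $K_{\lambda\nu}(q)$. Loehr and
Warrington~\cite{LW} expanded~\eqref{eq:create} as a signed sum over
\emph{abacus-histories}, in which the power of $q$ counts west steps of
beads. For $n=3$ and $|\lambda|=|\nu|$, they used a sign-reversing involution
to prove
\begin{equation}\label{eq:three}
 K_{\lambda\nu}(q)=
 \sum_{b=0}^{\min(\lambda_1-\lambda_2,\ \lambda_2-\lambda_3,\
 \nu_3-\lambda_3,\ \lambda_1-\nu_1)} q^{\nu_3-\lambda_3+\lambda_1-\nu_1-b}.
\end{equation}
They asked for an involution that works for all partitions, and for a
weight-preserving bijection between its fixed points and semistandard
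tableaux.

The sum in~\eqref{eq:three} runs over the integer points of an interval, and
its exponent is linear. Our main goal is to show that a formula of this kind
holds for every $n$. We record a history by the array
$a=(a_{ij})_{1\leq i<j\leq n}$ of its west steps and prove that
\begin{equation}\label{eq:main}
 H_\nu=\sum_{a\in\Pi(\nu)\cap\Z^{\binom n2}} q^{|a|}s_{\lambda(a)},\qquad
 |a|=\sum_{i<j}a_{ij},\quad
 \lambda(a)_j=\nu_j+\sum_{k>j}a_{jk}-\sum_{k<j}a_{kj},
\end{equation}
where $\Pi(\nu)$ is a convex polytope given by a closed-form list of
inequalities (Theorem~\ref{thm:polytope}). The lattice points of $\Pi(\nu)$
are the fixed points of an explicit involution, and they correspond to
tableaux so that $|a|$ becomes charge (Theorem~\ref{thm:involution}). This
answers both questions. We then extend~\eqref{eq:main} to all Catalan
functions of partition weight (Theorem~\ref{thm:catalan}), a family that
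includes the parabolic Hall--Littlewood functions and the $k$-Schur
functions.

Several earlier works are close to ours. The charge formula for
$K_{\lambda\nu}(q)$ and the catabolism operation are due to Lascoux and
Sch\"utzenberger~\cite{LS,LS2}. Shimozono and Weyman~\cite{SW} proved the
charge formula by canceling terms in the Morris recurrence (see
also~\cite{Butler,Kill}), and our involution carries that strategy over to
abacus-histories. Lecouvey, Lenart, and Schultze~\cite{LLS} proposed a
different cancellation on Kostant partitions, with the same statistic $|a|$,
conditional on two conjectures. On Gelfand--Tsetlin polytopes, charge is
given by a piecewise-linear formula~\cite{KB,BFPS}.

The existence of polytopes like ours can be anticipated from crystal theory.
Blasiak, Morse, and Pun~\cite{BMP} identified Catalan functions with
characters of affine generalized Demazure crystals. Fujita~\cite{Fujita}
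described generalized Demazure crystals of finite type by piecewise-linear
inequalities, proved convexity by algebraic geometry, and remarked that his
results extend to Kac--Moody algebras. Linear inequalities for the affine
crystal $B(\infty)$ appear in~\cite{NZ}. What we believe to be new here is
the explicit linear inequalities for Schur expansions, together with their
elementary proofs.

Section~\ref{sec:histories} reviews abacus-histories and relates them to
tableaux. Section~\ref{sec:HL} gives the involution and the inequalities for
its fixed points. Section~\ref{sec:catalan} treats Catalan functions and ends
with some open questions. One algebraic identity needed in
Section~\ref{sec:HL} is proved in the appendix.

\section{Abacus-Histories and Tableaux}
\label{sec:histories}

Throughout, $n\geq 2$ and $\nu=(\nu_1\geq\cdots\geq\nu_n\geq0)$ is a
partition. We assume familiarity with Schensted insertion and Knuth
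equivalence, as presented in~\cite{Fulton}.

\subsection{The Abacus-History Model}

An abacus with $m$ beads in positions $p_1>\cdots>p_m\geq0$ represents the
partition with parts $p_r-m+r$. A \emph{history} for $\nu$ starts from the
empty abacus and runs through \emph{stages} $i=n,n-1,\ldots,1$, in this
order. Stage $i$ applies $\Hop_{\nu_i}$ in two steps.
\begin{itemize}
\item Each bead $j>i$ takes $a_{ij}\geq0$ steps west. It may not enter a
negative position or a position that another bead occupied at the start of
the stage. Equivalently, a horizontal strip is removed from the current
partition.
\item Bead $i$ is created in position $\nu_i+n-i+\sum_{j>i}a_{ij}$, which
must be vacant. This contributes a factor $-1$ for each bead to its right.
\end{itemize}
Let $\sgn(a)$ be the product of these factors, and let $\sh(a)$ be the final
partition. The formula of~\cite[Sec.~4.1]{LW}, with the beads renumbered, is
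\begin{equation}\label{eq:signed}
 H_\nu=\sum_{\text{histories }a}\sgn(a)\,q^{|a|}s_{\sh(a)}.
\end{equation}
For any real array $a$, define
\[ x_{ij}=\nu_j+\sum_{k>j}a_{jk}-\sum_{k=i}^{j-1}a_{kj}
 \quad(1\leq i\leq j\leq n),\qquad x_{i,n+1}=0. \]
Thus $a_{ij}=x_{i+1,j}-x_{ij}$ and $\lambda(a)=(x_{11},\ldots,x_{1n})$. In a
history, bead $j$ is in position $x_{ij}+n-j$ after stage $i$. If every bead
is created to the right of all older beads, then the partition after stage
$i$ is $(x_{ii},\ldots,x_{in})$.

\subsection{Rows, Insertion, and Charge}

A \emph{row} is a weakly increasing word, possibly empty. Tableaux are
semistandard, drawn in English notation, and identified with their row words,
read from the bottom row up. We write $P(w)$ for the insertion tableau of $w$
and $\equiv$ for Knuth equivalence. A row $R$ \emph{fits on} a tableau $U$ if
placing $R$ on top of $U$ gives a tableau. Let $w_{\leq p}$ and $w_{<p}$
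count the letters of $w$ that are at most $p$ and less than $p$. Then $R$
fits on a row $w$ if and only if $w_{\leq p}\leq R_{<p}$ for all $p$.

We use the Pieri bijections~\cite[Secs.~1.1 and~A.2]{Fulton}. If $U$ is a
tableau of shape $\kappa$ and $u$ is a row, then the shapes of $P(uU)$ and
$P(Uu)$ exceed $\kappa$ by horizontal strips. Conversely, if
$\sh(T)/\kappa$ is a horizontal strip, then $T$ has a unique factorization
$T\equiv uU$ and a unique factorization $T\equiv U'u'$ with $u,u'$ rows and
$U,U'$ tableaux of shape $\kappa$. The second is found by reverse row
insertion of the cells of the strip, from right to left.

\begin{lemma}\label{lem:tworow}
Let $U$ be a tableau with rows $r_1,\ldots,r_m$ from top to bottom, and let
$u_m=u$ be a row. For $k=m,\ldots,1$, let $u_{k-1}$ and $r'_{k+1}$ be the
first and second rows of $P(u_kr_k)$. Then $P(uU)$ has rows
$u_0,r'_2,\ldots,r'_{m+1}$.
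\end{lemma}
\begin{proof}
The word formed by these rows is Knuth equivalent to $uU$, and $u_0$ fits on
$r'_2$. It remains to show that $r'_k$ fits on $r'_{k+1}$ for $2\leq k\leq m$.
The $c$th letter of $r'_{k+1}$ was bumped by the $c$th letter $z$ of $r_k$,
so it exceeds $z$. The row $u_{k-1}$ contains all letters of $r_k$, and
$r_{k-1}$ fits on $r_k$. By induction on $c$, the $c$th letter of $r_{k-1}$
bumps a letter of $u_{k-1}$ located weakly left of $z$. So the $c$th letter
of $r'_k$ exists and is at most $z$.
\end{proof}

We also need three standard properties of charge on words of content
$(\nu_i,\ldots,\nu_n)$ in the letters $i,\ldots,n$
(see~\cite{Butler,LS2,SW}). Charge is constant on Knuth classes. It increases
by $1$ when a first letter greater than $i$ is moved to the end. It is
unchanged when a suffix $i^{\nu_i}$ is deleted. The last two properties give
\begin{equation}\label{eq:charge}
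 \charge(w\,i^{\nu_i}u)=\charge(uw)+|u|
\end{equation}
for words $w,u$ in the letters greater than $i$. We do not use the charge
formula for $K_{\lambda\nu}(q)$.

\subsection{The History of a Tableau}
\label{subsec:hist}

Let $\T_i$ be the set of tableaux consisting of $\nu_j$ copies of $j$ for
$i\leq j\leq n$. We number the rows of such a tableau $i,\ldots,n$. Given
$T_i\in\T_i$, write its top row as $i^{\nu_i}u_i$ and let $U_i$ consist of
the other rows. The \emph{catabolism} of $T_i$ is
\[ T_{i+1}=P(u_iU_i)\in\T_{i+1}. \]
Iterating gives $T_i,\ldots,T_{n+1}=\emptyset$. We pass from $\sh(T_{k+1})$
to $\sh(T_k)$ by removing a horizontal strip of size $|u_k|$ and adding a new
largest part $\nu_k+|u_k|$. So these shapes define stages $n,\ldots,i$ of a
history, denoted $\hist(T_i)$, in which each new bead is the rightmost one.
Row $j$ of $T_k$ has length $x_{kj}$.

The Pieri bijection recovers $(u_k,U_k)$ from $T_{k+1}$ and $\sh(U_k)$, so
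$\hist$ is injective. By~\eqref{eq:charge},
\begin{equation}\label{eq:weight}
 |\hist(T_i)|=\charge(T_i).
\end{equation}

Call a history \emph{good through stage $i$} if its stages $n,\ldots,i$ equal
$\hist(T_i)$ for some $T_i\in\T_i$, and \emph{good} if this holds for $i=1$.
Suppose a history is good through stage $i+1$, with tableau $T_{i+1}$, and the
west steps of stage $i$ leave the partition $\kappa$. Factor
$T_{i+1}\equiv uU$ with $\sh(U)=\kappa$. By uniqueness of this factorization,
\begin{equation}\label{eq:test}
 \text{the history is good through stage $i$}
 \iff i^{\nu_i}u\text{ fits on }U.
\end{equation}

\section{Application to Hall--Littlewood Polynomials}
\label{sec:HL}

\subsection{An Involution for All Partitions}

Let $a$ be a history that is not good, and let $i$ be the earliest stage at
which~\eqref{eq:test} fails. With $\kappa,u,U$ as above, put
\[ m=n-i,\quad R=i^{\nu_i}u,\quad p=|R|,\quad Q=P(UR),\quad \pi=\sh(Q). \]
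After stage $i$, the old beads are in positions $\kappa_r-r+m$ and the new
bead is in position $p+m$. The involution exchanges the new bead with one old
bead while keeping $Q$ fixed.

We have $\pi_1\geq\kappa_1\geq\pi_2\geq\cdots\geq\kappa_m\geq\pi_{m+1}$. By
uniqueness in the Pieri bijection, $R$ fits on $U$ exactly when
$\kappa=(\pi_2,\ldots,\pi_{m+1})$, that is, when $p=\pi_1$. So here
$\pi_{m+1}\leq p<\pi_1$. The intervals
\[ I_r=[\pi_{r+1}-r,\ \pi_r-r]\qquad(1\leq r\leq m) \]
partition the integers from $\pi_{m+1}-m$ to $\pi_1-1$, and
$\kappa_r-r\in I_r$. Choose $r$ with $p\in I_r$. Set $p'=\kappa_r-r$, and
obtain $\kappa'$ from $\kappa$ by changing $\kappa_r$ to $p+r$. Then
$\pi/\kappa'$ is a horizontal strip of size $p'$. Also $p'\neq p$, since the
new bead was created in a vacant position. Factor $Q\equiv U'R'$ with
$\sh(U')=\kappa'$.

\begin{lemma}\label{lem:column}
The tableaux $U$ and $U'$ have the same first column.
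\end{lemma}
\begin{proof}
Let $g$ be the largest index with $\kappa_g>\pi_{g+1}$. Then
$\pi_{g+1}\leq p<\pi_r$, so $g\geq r$. The same reasoning applies to
$\kappa'$, because $p'\in I_r$. Since $\kappa$ and $\kappa'$ differ only in
part $r$, they have the same index $g$. Put $d=\pi_{g+1}$. Both strips
$\pi/\kappa$ and $\pi/\kappa'$ meet columns $1,\ldots,d$ and miss column
$d+1$.

A reverse bumping route moves weakly right as it goes up. So removing the
cells beyond column $d+1$ leaves the first $d+1$ columns of $Q$ unchanged.
Now consider a route that starts at the bottom of column $c$. When it carries
a letter $z$ from column $c$ to the next row up, it stays in column $c$
exactly when that row has no entry less than $z$ in column $c+1$. Once it
leaves column $c$, it never returns. Hence the first $c$ columns after this
route depend only on the first $c+1$ columns before it. Taking
$c=d,d-1,\ldots,1$ proves the lemma.
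\end{proof}

It follows that $U'$ contains no $i$, so $R'=i^{\nu_i}u'$ and
$T'=P(u'U')\in\T_{i+1}$. Define a history $a'$ as follows. Its stages
$n,\ldots,i+1$ are $\hist(T')$. Its stage $i$ removes the horizontal strip
$\sh(T')/\kappa'$ and creates a bead in position $p'+m$. The occupied
positions are now the same as in $a$, and the remaining stages of $a'$ make
the same moves from the same positions as those of $a$.

\begin{example}\label{ex:cancel}
Take $\nu=(1,1,1,1)$, and list arrays as
$(a_{34};a_{23},a_{24};a_{12},a_{13},a_{14})$. The positive history
$a=(1;1,0;0,1,0)$ fails at stage $1$, where $U=23$ and $R=14$. The tableau
$Q$ has rows $134$ and $2$. We find $r=1$, $U'=234$, and $R'=1$, so
$a'=(1;2,0;0,0,0)$. The two histories contribute $+q^3s_{(22)}$ and
$-q^3s_{(22)}$.
\end{example}

\begin{theorem}\label{thm:involution}
For every partition $\nu$, the map $a\mapsto a'$ is a sign-reversing
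involution on the histories that are not good, and it preserves $|a|$ and
$\sh(a)$. The good histories are positive. The map $\hist$ is a
shape-preserving bijection from tableaux of content $\nu$ to good histories,
and it takes charge to the number of west steps.
\end{theorem}
\begin{proof}
The final abacus is unchanged. By~\eqref{eq:charge} and~\eqref{eq:weight},
both $a$ and $a'$ have $\charge(Q)$ west steps through stage $i$, so
$|a|=|a'|$. Only the sign of stage $i$ can change. At that stage the new bead
of $a$ has $r-1$ beads to its right if $p>p'$, and $r$ beads if $p<p'$.
Exchanging $p$ and $p'$ therefore reverses the sign.

Since $p'<\pi_1$, the row $R'$ does not fit on $U'$. So $a'$ first fails at
stage $i$, with the same $Q$ and the same $r$, and repeating the construction
returns $a$. The statements about good histories were proved in
Section~\ref{subsec:hist}.
\end{proof}

\subsection{Inequalities for the Fixed Points}

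The test~\eqref{eq:test} depends on tableaux built by repeated insertion. We
now replace it by linear inequalities in $a$. For $2\leq i<j\leq n$, put
\[ y_{ij}=\nu_i+\sum_{k=i+1}^{j}(a_{ik}-a_{i-1,k-1}). \]
A \emph{walk} of length $k\geq0$ is a sequence $v$ of pairs
$(i_1,j_1),\ldots,(i_k,j_k)$ with $2\leq i_r<j_r\leq n$, starting at
$(n-1,n)$ if $k>0$, in which each step satisfies
\[ i_{r+1}\geq i_r,\qquad\text{or}\qquad
 i_{r+1}=i_r-1\ \text{ and }\ j_{r+1}<j_r. \]
For a walk of length $k\leq n-1$, define the linear form
\[ L(v)=-a_{n-1,n}+\sum_{r=1}^k\bigl(y_{i_rj_r}-\nu_{n-r}\bigr). \]
Let $\Pi(\nu)$ be the set of real arrays $a$ such that
\begin{align}
 a_{ij}\geq0\quad\text{and}\quad x_{ij}&\geq x_{i+1,j+1}
   &&\text{for all }i<j,\label{eq:strip}\\
 L(v)&\leq0 &&\text{for all walks $v$ of length at most }n-1.\label{eq:walk}
\end{align}
The inequalities~\eqref{eq:strip} force all $x_{ij}\geq0$, and
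$\sum_{j\geq i}x_{ij}=\nu_i+\cdots+\nu_n$. So $\Pi(\nu)$ is bounded.

For rows $w$ and $u$ in the letters greater than $i$, let
$\theta(w,u)=\max_{p>i}(w_{\leq p}-u_{<p})$. This is the least $N$ for which
$i^Nu$ fits on $w$. The following formula, proved in the appendix, shows that
$\theta$ is a convex function of the history.

\begin{proposition}\label{prop:walk}
Let $n\geq3$. Suppose $T\in\T_1$ has first row $1^{\nu_1}u$ and second row
$w$, and let $a=\hist(T)$. Then
\[ \theta(w,u)=\max\{\nu_{n-k}+L(v):\
 v\text{ is a walk of length }k,\ 0\leq k\leq n-1\}. \]
\end{proposition}

\begin{theorem}\label{thm:polytope}
For every partition $\nu$, the good histories are exactly the lattice points
of $\Pi(\nu)$. Consequently~\eqref{eq:main} holds, each $\lambda(a)$ occurring
in it is a partition, and the coefficient of $q^d$ in $K_{\lambda\nu}(q)$ is
the number of lattice points of the polytope
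\[ \{a\in\Pi(\nu):\ \lambda(a)=\lambda,\ |a|=d\}. \]
\end{theorem}
\begin{proof}
The inequalities~\eqref{eq:strip} say that $(x_{i,i+1},\ldots,x_{in})$ is
obtained from $(x_{i+1,i+1},\ldots,x_{i+1,n})$ by removing a horizontal
strip. Good histories satisfy them. Given any integer array
satisfying~\eqref{eq:strip}, we try to construct $T_n,T_{n-1},\ldots,T_1$ as
in~\eqref{eq:test}. The array is a good history exactly when every stage
succeeds. Stages $n$ and $n-1$ always succeed, since $\nu_{n-1}\geq\nu_n$.

Suppose $i\leq n-2$ and $T_{i+1}\equiv uU$ has been constructed. Let $w$ be
the top row of $U$. For large $N$, the row $i^Nu$ fits on $U$, so we can
compute $\theta(w,u)$ by Proposition~\ref{prop:walk} in the letters
$i,\ldots,n$. The parameter $N$ cancels from the resulting formula. Stage $i$
succeeds exactly when $\theta(w,u)\leq\nu_i$, which means that
\begin{equation}\label{eq:stage}
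 L(v)\leq\nu_i-\nu_{n-k}\quad
 \text{for all walks of length $k\leq n-i$ with every $i_r>i$.}
\end{equation}
The right side is nonnegative, so~\eqref{eq:walk} implies~\eqref{eq:stage}.

Conversely, assume~\eqref{eq:stage} for all $i\leq n-2$, and let $v$ have
length $k\leq n-1$. If $k=0$, then $L(v)=-a_{n-1,n}\leq0$. If $k>0$ and every
$i_r>n-k$, then $k\geq2$, and $L(v)\leq0$ is the case $i=n-k$
of~\eqref{eq:stage}. The only other possibility is that
$(i_r,j_r)=(n-r,n-r+1)$ for all $r$. Then $L(v)$ telescopes to
$-a_{n-k-1,n-k}\leq0$. So~\eqref{eq:walk} holds.

The remaining claims follow from~\eqref{eq:signed} and
Theorem~\ref{thm:involution}.
\end{proof}

\begin{example}
Let $n=3$, fix $\lambda(a)=\lambda$, and put $b=a_{13}$. Then
$a_{23}=\nu_3-\lambda_3-b$ and $a_{12}=\lambda_1-\nu_1-b$.
Condition~\eqref{eq:strip} says that these three numbers are nonnegative and
$b\leq\lambda_2-\lambda_3$. The only further condition comes from the walk
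$(2,3),(2,3)$, and it reads $b\leq\lambda_1-\lambda_2$. This
recovers~\eqref{eq:three}.
\end{example}

\begin{example}
For $n=4$, write $A=(3,4)$, $B=(2,3)$, and $C=(2,4)$. The
conditions~\eqref{eq:walk} beyond $a\geq0$ come from the five walks $AA$,
$AAA$, $AAB$, $ABB$, and $ABC$. For $\nu=(1,1,1,1)$ and
$\lambda=(2,2,0,0)$, three arrays satisfy~\eqref{eq:strip}:
\[ (0;0,1;0,1,0),\qquad(1;1,0;0,1,0),\qquad(1;2,0;1,0,0). \]
The second has $L(ABB)=1$ and is the history canceled in
Example~\ref{ex:cancel}. The other two satisfy~\eqref{eq:walk}, so
$K_{\lambda\nu}(q)=q^2+q^4$.
\end{example}

\begin{remark}
There are many walks, but maximizing $L(v)$ is a longest-path problem in an
acyclic graph with $O(n^3)$ vertices $(r,i,j)$. So membership in $\Pi(\nu)$
can be tested in polynomial time.
\end{remark}

\section{Polytope Formulas for Catalan Functions}
\label{sec:catalan}

\subsection{Catalan Functions and Their Arrays}
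\label{subsec:arrays}

Fix integers $d_1\leq\cdots\leq d_n$ with $i<d_i\leq n+1$, and put $d_0=1$.
The set $\Psi=\{(i,j):d_i\leq j\leq n\}$ is a \emph{root ideal}, and every
root ideal has this form. In this section, all arrays have $a_{ij}=0$ for
$(i,j)\notin\Psi$. The \emph{Catalan function} is
\[ H(\Psi;\nu)=\sum_{a\in\Z_{\geq0}^{\Psi}}q^{|a|}S_{\lambda(a)},
 \qquad S_\alpha=\det(h_{\alpha_i+j-i}). \]
Each $S_\alpha$ is zero or a signed Schur function. Taking $d_i=i+1$ gives
$H_\nu$.

Given a tableau $T_1$ of content $\nu$, form lists of rows $T_2,T_3,\ldots$ as
follows. Provided that row $i$ of $T_i$ contains all copies of $i$, write it
as $i^{\nu_i}u_i$, and let $U_i$ be the tableau formed by the rows numbered
$d_i$ and higher. Delete row $i$, and replace $U_i$ by $P(u_iU_i)$, with top
row numbered $d_i$. Call $T_1$ \emph{$\Psi$-catabolizable} if the proviso
holds for all $i$. Blasiak, Morse, and Pun~\cite[Theorem~2.18]{BMP} proved
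that
\begin{equation}\label{eq:BMP}
 H(\Psi;\nu)=\sum_{T\ \Psi\text{-catabolizable}}q^{\charge(T)}s_{\sh(T)}.
\end{equation}

A tableau is $\Psi$-catabolizable exactly when each $u_i$ has only letters
$\geq d_i$. Indeed, a letter $m<d_i$ of $u_i$ would remain below row $m$ from
then on. If no such letter occurs, then row $j$ always has only letters
$\geq j$, so the proviso holds. For such a tableau, let $a_{ij}$ be the
increase in the length of row $j$ from $T_i$ to $T_{i+1}$. Then row $j$ of
$T_i$ has length $x_{ij}$, and $\charge(T_1)=|a|$ by~\eqref{eq:charge}. The
array satisfies~\eqref{eq:strip} for $(i,j)\in\Psi$.

Conversely, take an integer array satisfying~\eqref{eq:strip} for
$(i,j)\in\Psi$. As long as the rows $\geq d_i$ of $T_{i+1}$ form a tableau,
the Pieri bijection determines $u_i$ and $U_i$, and hence $T_i$. By
induction, row $j$ has only letters $\geq j$, and $u_i$ has only letters
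$\geq d_i$. So the array comes from a $\Psi$-catabolizable tableau, which is
then unique, if and only if the following holds for $i=n,\ldots,1$:
\begin{equation}\label{eq:fits}
 \text{row $j$ of $T_i$ fits on row $j+1$ whenever }
 d_{i-1}\leq j<\min(d_i,n).
\end{equation}

\subsection{Inequalities from a Matrix Product}

We encode~\eqref{eq:fits} by Laurent polynomials, in the spirit of Berenstein
and Kazhdan~\cite{BK}, using periodic bidiagonal matrices as in~\cite{LP}.
Work in the ring of Laurent polynomials whose monomials are symbols
$\tau^\ell$. Here $\ell$ is an integral linear form in the variables $\nu_i$
and $a_{ij}$ for $(i,j)\in\Psi$, and
$\tau^\ell\tau^{\ell'}=\tau^{\ell+\ell'}$.

Our matrices are indexed by $\Z\times\Z$, have finitely many nonzero
diagonals, and satisfy $A_{j+n,k+n}=A_{jk}$. A $2\times2$ matrix with
subscript $j$ denotes the periodic matrix that has this block in rows and
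columns $j,j+1$ and otherwise agrees with the identity. Suppose $A$ is upper
triangular with monomials on its diagonal. For a monomial $\beta$, define the
operation
\[ \sigma_j(\beta):\ A\longmapsto
 \begin{pmatrix}0&1\\-1&\gamma\end{pmatrix}_{\!j}A
 \begin{pmatrix}1&0\\ \beta&1\end{pmatrix}_{\!j},\qquad
 \gamma=\frac{A_{jj}+\beta A_{j,j+1}}{\beta A_{j+1,j+1}}. \]
The result is upper triangular, with diagonal entries $\beta A_{j+1,j+1}$ and
$A_{jj}/\beta$ in positions $j$ and $j+1$. Only monomials are inverted, so all
entries remain Laurent polynomials.

Let $W_i$ be the bidiagonal matrix whose diagonal and superdiagonal entries
are $1$, except for $\tau^{\nu_i}$ in the diagonal positions congruent to $i$.
Start with $A^{(n+1)}=I$, and obtain $A^{(i)}$ from $A^{(i+1)}$ in two steps.
\begin{enumerate}
\item If $d_i\leq n$, apply $\sigma_j(\tau^{x_{ij}-x_{i+1,j+1}})$ for
$j=d_i,\ldots,n$, and then $\sigma_j(1)$ for $j=1,\ldots,i-1$.
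\item Multiply on the left by $W_i$.
\end{enumerate}
For $1\leq j<n$, let $i$ be the index with $d_{i-1}\leq j<d_i$, and put
\[ \Phi_j=A^{(i)}_{j,j+1}\big/A^{(i)}_{j+1,j+1}. \]
These Laurent polynomials depend only on $\Psi$. Let $\Pi(\Psi,\nu)$ be the
polytope defined by~\eqref{eq:strip} for $(i,j)\in\Psi$, together with the
inequality $\ell\geq0$ for each monomial $\tau^\ell$ occurring in some
$\Phi_j$.

\begin{example}
Let $n=3$ and $\Psi=\{(1,3),(2,3)\}$. Writing $b=a_{13}$ and $c=a_{23}$, we
get
\[ \Phi_1=1+\tau^{\nu_1-\nu_2}(\tau^{-c}+3+\tau^{b-c}+\tau^b),\qquad
 \Phi_2=3+\tau^b+\tau^{\nu_2-\nu_3+b+c}(1+2\tau^c). \]
So $\Pi(\Psi,\nu)$ is given by $b,c\geq0$, $b+c\leq\nu_3$, and
$c\leq\nu_1-\nu_2$.
\end{example}

\begin{theorem}\label{thm:catalan}
For every root ideal $\Psi$ and every partition $\nu$, the arrays of the
$\Psi$-catabolizable tableaux are exactly the lattice points of
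$\Pi(\Psi,\nu)$. Hence
\[ H(\Psi;\nu)=\sum_{a\in\Pi(\Psi,\nu)\cap\Z^\Psi}q^{|a|}s_{\lambda(a)}, \]
and every $\lambda(a)$ in this sum is a partition.
\end{theorem}
\begin{proof}
Call a rational function \emph{positive} if it is a quotient of nonzero
Laurent polynomials with nonnegative coefficients.

First, we show that each matrix $A$ in the construction is a product of
bidiagonal factors with positive diagonal entries $f_j$ and superdiagonal
entries $\delta_j\in\{0,1\}$. Write
$E(\beta)=\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)_j$.
For such a factor $B$, direct multiplication gives
$BE(\beta)=E(\beta')B'$, where $B'$ differs from $B$ only in the entries
\begin{equation}\label{eq:local}
 f'_j=f_j+\delta_j\beta,\qquad f'_{j+1}=f_jf_{j+1}/f'_j,\qquad
 \text{and}\qquad\beta'=\beta f_{j+1}/f'_j.
\end{equation}
Moving $E(\beta)$ through all factors gives $AE(\beta)=E(\alpha)A'$ with
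$\alpha$ positive. Comparing the blocks in rows and columns $j,j+1$ shows that
$\alpha=1/\gamma$. Therefore $\sigma_j(\beta)$ sends $A$ to
$\left(\begin{smallmatrix}\alpha&1\\0&1/\alpha\end{smallmatrix}\right)_jA'$,
which has the required form. Call the new leftmost factor \emph{extra}, and
call the factor descended from $W_m$ the \emph{factor of the letter $m$}. The
letters increase from left to right, and the rightmost factor is that of $n$.
In particular, each $\Phi_j$ is positive.

Second, give $\nu$ and $a$ integer values, so that a positive function
becomes a nonzero rational function of $\tau$. Let $\ord$ denote its order at
$\tau=0$. On positive functions, $\ord$ takes products to sums and sums to
minima. We claim that
\begin{equation}\label{eq:nocancel}
 \ord\Phi_j=\min\{\ell(\nu,a):\ \tau^\ell\text{ occurs in }\Phi_j\}.
\end{equation}
Write $\Phi_jg=g'$, where $g$ and $g'$ are nonzero with nonnegative
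coefficients. In each of these three Laurent polynomials, keep only the terms
minimizing $\ell(\nu,a)$. The equation still holds. So the coefficients kept
from $\Phi_j$ have a positive sum, which proves~\eqref{eq:nocancel}.

Third, consider a list of $n$ rows indexed modulo $n$. Say that the factored
matrix $A$ \emph{encodes} this list if $\ord f_j$ is the number of $m$'s in
row $j$ for the factor of each letter $m$, and $\ord f_j=0$ for each extra
factor. Suppose this holds, and let $R$ and $w$ be rows $j$ and $j+1$.
Expanding the product gives
\begin{equation}\label{eq:ordfit}
 \ord(A_{j,j+1}/A_{j+1,j+1})=\min_m\,(R_{<m}-w_{\leq m}).
\end{equation}
Here an extra factor contributes either no term or $R_{<m}-w_{<m}$, where $m$
is the next letter to its right. This does not affect the minimum. The
smallest letter contributes a term that is at most $0$.
So~\eqref{eq:ordfit} is $0$ if $R$ fits on $w$, and negative otherwise.

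Now suppose $R$ fits on $w$ and $0\leq\psi\leq|R|-|w|$. Let $w'$ and $R'$ be
the unique rows with $w'R'\equiv wR$ and $|R'|=|w|+\psi$. We claim that
$\sigma_j(\tau^\psi)$ produces a matrix encoding the list with $R,w$ replaced
by $R',w'$. Follow $h=\ord\beta$, initially $\psi$, as $E(\beta)$ moves left.
By~\eqref{eq:local}, passing an extra factor changes no orders as long as
$h\geq0$. At the factor of $m$, let $b$ and $c$ count the $m$'s in $R$ and
$w$. The new orders are
\begin{equation}\label{eq:carrier}
 b'=\min(b,h),\qquad c'=b+c-b',\qquad h'=h+c-b'\geq0.
\end{equation}
By~\eqref{eq:ordfit}, the final value of $h$ is
\[ \ord\alpha=\psi+|w|-\min(|R|,\psi+|w|)=0. \]
So the new extra factor has the required orders, and the numbers $b'$ sum to
$|w|+\psi$.

To identify the new rows, insert the row with multiplicities $b'$ into the row
with multiplicities $c'$, treating the letters in increasing order. On
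reaching $m$, exactly $h'$ smaller inserted letters have not yet bumped
anything. This holds at the smallest letter, where $h'=0$. If it holds at $m$,
then $\min(c',h')=c$ copies of $m$ are bumped by~\eqref{eq:carrier}, and
$h'-c+b'=h$ inserted letters remain for the next letter. So the insertion
bumps exactly $w$ and leaves $R$. This proves the claim.

Finally, let $a$ be an integer array satisfying~\eqref{eq:strip} on $\Psi$.
Suppose $A^{(i+1)}$ encodes $T_{i+1}$, with rows $1,\ldots,i$ empty, and the
rows $\geq d_i$ of $T_{i+1}$ form a tableau. If $d_i\leq n$, then
Lemma~\ref{lem:tworow}, read backwards, factors this tableau as $u_iU_i$ by
two-row moves of the kind just considered. These occur at $j=d_i,\ldots,n$,
with $\psi=x_{ij}-x_{i+1,j+1}$. They leave $u_i$ in row $n+1$, which is row
$1$. The moves at $j=1,\ldots,i-1$ with $\psi=0$ carry $u_i$ to row $i$. In
all cases, $W_i$ then adds $i^{\nu_i}$ to row $i$. So $A^{(i)}$ encodes
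$T_i$.

By descending induction on $i$ and~\eqref{eq:ordfit},
condition~\eqref{eq:fits} holds at every stage exactly when
$\ord\Phi_j\geq0$ for all $j$. By~\eqref{eq:nocancel}, this means that
$a\in\Pi(\Psi,\nu)$. The formula now follows from~\eqref{eq:BMP}.
\end{proof}

\begin{remark}
All our inequalities are homogeneous and linear in $(\nu,a)$. Hence
$\Pi(\Psi,N\nu)=N\,\Pi(\Psi,\nu)$ for $N\geq1$. The coefficient of
$q^{Nd}s_{N\lambda}$ in $H(\Psi;N\nu)$ is therefore the Ehrhart
quasi-polynomial of an explicit rational polytope, evaluated at $N$.
\end{remark}

Some questions remain. Our lists of inequalities contain redundancies, and we
have not determined the facets. For general $\Psi$, the inequalities come from
a matrix computation, and a closed form like~\eqref{eq:walk} would be
preferable. Also, Theorem~\ref{thm:catalan} relies on~\eqref{eq:BMP}, whereas
Section~\ref{sec:HL} performs the cancellation directly. We have not extended
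the involution to general root ideals.

\section{Appendix: Proof of the Walk Formula}
\label{sec:appendix}

We prove Proposition~\ref{prop:walk} by taking degrees in an identity between
rational functions. Let $K=\mathbb{R}(\tau)$, and now call an element of $K$
\emph{positive} if it is positive for large $\tau$. On positive elements,
$\deg$ takes products to sums and sums to maxima. Let $T=T_1,T_2,\ldots,T_n$
be the successive catabolisms of $T$.

\subsection{A Matrix Version of Catabolism}

We use the matrix form of Schensted insertion due to Noumi and
Yamada~\cite{NY}. For a positive vector $r=(r_j,\ldots,r_n)$, let $G_j(r)$ be
the matrix with $(k,l)$-entry $r_kr_{k+1}\cdots r_l$ for $j\leq k\leq l$,
agreeing with the identity elsewhere. We say that $r$ \emph{lifts} the row
having $\deg r_k$ copies of $k$. A \emph{lift} of a tableau with letters and
rows numbered $i,\ldots,n$ is a matrix
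$G_n(r^n)\cdots G_i(r^i)$, indexed by $i,\ldots,n$, in which $r^j$ lifts
row $j$. Let $X_j$ be the product of the entries of $r^j$. Then
\begin{equation}\label{eq:corner}
 \text{the upper right $k\times k$ minor of the lift is }
 X_i\cdots X_{i+k-1}.
\end{equation}
This is Lindstr\"om's lemma in a case with only one family of disjoint paths.

For $i\leq j$, we have $G_i(u)G_j(r)=G_{j+1}(r')G_i(u')$, where $u'_k=u_k$ for
$k<j$, $u'_j=\eta_j=u_jr_j$, and
\[ \eta_k=r_k(\eta_{k-1}+u_j\cdots u_k),\qquad
 u'_k=\eta_k/\eta_{k-1},\qquad r'_k=u_kr_k/u'_k\qquad(k>j). \]
One checks this by inverting both sides, since the nontrivial block of
$G_j(r)^{-1}$ is bidiagonal with entries $1/r_k$ and $-1$. Taking degrees
gives the rule for inserting one row into another. So $u'$ and $r'$ lift the
first and second rows of the insertion tableau. By Lemma~\ref{lem:tworow}, a
lift of a row $u$ times a lift of a tableau $U$ is a lift of $P(uU)$.

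Choose a lift $M=M_1$ of $T_1$. Given a lift $M_i$ of $T_i$, write
$M_i=(1\oplus M'_i)G^{(i)}$, where $G^{(i)}$ is the factor for the top row.
Let $M_{i+1}$ be obtained by deleting the first row and column of
\[ G^{(i)}M_i(G^{(i)})^{-1}=G^{(i)}(1\oplus M'_i). \]
By the previous paragraph, $M_{i+1}$ is a lift of $T_{i+1}$. The diagonal
entry $N_j=(M_i)_{jj}$ is independent of $i$ and has degree $\nu_j$. Let
$X_{ij}$ be the quantity $X_j$ for $M_i$, so that $\deg X_{ij}=x_{ij}$. Put
\[ B_i=X_{i,i+1}\cdots X_{in}=N_i\cdots N_n/X_{ii}. \]
Multiplying out the last two factors of $M$ shows that $M_{2n}$ is positive
and
\begin{equation}\label{eq:M2n}
 \deg M_{2n}=|u|+\theta(w,u).
\end{equation}

Let $\ee_1,\ldots,\ee_n$ be the standard row vectors, and let $V_i$ be the
span of $\ee_i,\ldots,\ee_n$. Define bases $b^i_i,\ldots,b^i_n$ of $V_i$ by
$b^1_j=\ee_j$ and $b^{i+1}_j=\sum_kG^{(i)}_{jk}b^i_k$. In the $i$th basis,
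right multiplication by $M$ has matrix $M_i$. If $G^{(i)}=G_i(r)$, then the
form of this matrix gives
\begin{equation}\label{eq:bases}
 b^i_iM=N_i(b^i_i+b^{i+1}_{i+1}),\qquad
 b^{i+1}_{j+1}=b^{i+1}_j/r_j-b^i_j\quad(i<j<n),
\end{equation}
where $b^{n+1}_{n+1}=0$.

We identify $V_1$ with a space of power series in a new variable $z$ by
setting
\[ (-1)^ib^i_i=c_i,\qquad c_i=\prod_{j=i}^n\frac{N_jz}{1+N_jz}. \]
The series $c_i$ has order $n-i+1$, and $c_i,\ldots,c_n$ is a basis of $V_i$.
Let $\partial$ divide a series by $z$ and then drop the constant term. Since
$c_i/z=N_i(c_{i+1}-c_i)$, with $c_{n+1}=1$, the first relation
in~\eqref{eq:bases} shows that $\partial$ is right multiplication by $-M$.

\subsection{Evaluation of Some Determinants}

Put $g_0=1$ and $g_k=\ee_{k+1}$ for $1\leq k<n$, regarded as power series. For
$1\leq i<j\leq n+1$, and also for $(i,j)=(0,1)$ and $(0,2)$, consider the list
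of $n-i$ series
\[ \LL_{ij}=(g_0,\ldots,g_{n-j},\ g_1/z,\ldots,g_{j-i-1}/z). \]
Let $D_{ij}$ be the determinant of their coefficients of
$z^0,\ldots,z^{n-i-1}$. Similar determinants occur in the generalized cluster
structures of~\cite{GSV}. Note that $D_{n,n+1}=1$ and $D_{i,n+1}=D_{i-1,i}$.

\begin{lemma}\label{lem:det}
For $i\geq1$, we have
$D_{ij}=B_{i+1}\cdots B_n\,X_{i,i+1}\cdots X_{i,j-1}$. Moreover,
$D_{02}=-M_{2n}D_{01}$.
\end{lemma}
\begin{proof}
Fix $1\leq i<n$. Put $s=n-i+1$ and $w_k=(-1)^{i-1}b^i_{i+k-1}$ for
$1\leq k\leq s$. By the second relation in~\eqref{eq:bases} and induction on
$i$ and $k$,
\[ w_k-\ee_k\in\operatorname{span}(\ee_2,\ldots,\ee_{k-1},c_1,\ldots,c_i)
 \qquad(2\leq k\leq s). \]
The series $c_1,\ldots,c_i$ have order at least $s$. So we may replace each
$\ee_k$ by $w_k$ when computing $D_{ij}$ or $D_{i-1,i}$.

Let $i<j\leq n$ and $k=j-i$. After expanding along $g_0$, we see that $D_{ij}$
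is the determinant of the coefficients of $z^1,\ldots,z^{s-2}$ in
\[ w_2,\ldots,w_{s-k},\ \partial w_2,\ldots,\partial w_k. \]
These coefficients are coordinates on the quotient of $V_i$ by
$\operatorname{span}(c_i,c_{i+1})=\operatorname{span}(w_1,\partial w_1)$.
By~\eqref{eq:corner},
\[ w_1\wedge\cdots\wedge w_{s-k}\wedge\partial w_1\wedge\cdots\wedge
 \partial w_k=(-1)^kX_{ii}\cdots X_{i,j-1}\;w_1\wedge\cdots\wedge w_s. \]
Moving $\partial w_1$ to the second position gives the sign $(-1)^{s-k-1}$.
Hence $D_{ij}/(X_{ii}\cdots X_{i,j-1})$ does not depend on $j$, and
\[ D_{ij}=D_{i,i+1}X_{i,i+1}\cdots X_{i,j-1}. \]

Next, $D_{i-1,i}$ is the determinant of the coefficients of
$z^1,\ldots,z^{s-1}$ in $w_2,\ldots,w_s$. Modulo $w_1,\ldots,w_{s-1}$, the
vector $w_1M=N_i(c_{i+1}-c_i)$ equals both $X_{ii}w_s$ and $N_ic_{i+1}$. So we
may replace $w_s$ by $(N_i/X_{ii})c_{i+1}$, whose lowest term is
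$B_iz^{s-1}$. This gives $D_{i,n+1}=D_{i-1,i}=B_iD_{i,i+1}$, and the first
formula follows by descending induction on $i$.

The second formula follows from
$\partial\ee_2=-\sum_{k\geq2}M_{2k}\ee_k$.
\end{proof}

For $2\leq i<j\leq n$, and for $(i,j)=(1,2)$, define
\[ Y_{ij}=\frac{D_{i+1,j+1}D_{i-1,j}}{D_{i,j+1}D_{ij}}. \]
If $i\geq2$, then $Y_{ij}$ is positive. Since
$\deg(B_i/B_{i+1})=\nu_i-x_{ii}+x_{i+1,i+1}$, Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:degY}
 \deg Y_{ij}=\nu_i+\sum_{k=i+1}^j(x_{i+1,k}-x_{ik})
  -\sum_{k=i}^{j-1}(x_{ik}-x_{i-1,k})=y_{ij}.
\end{equation}
The lemma also evaluates the telescoping product
\begin{equation}\label{eq:diag}
 Y_{n-1,n}\cdots Y_{23}Y_{12}
 =\frac{D_{n,n+1}D_{02}}{D_{12}D_{n-1,n+1}}
 =-\frac{M_{2n}B_1}{X_{n-1,n}}.
\end{equation}

\subsection{Expansion as a Sum over Walks}

All the $D_{ij}$ are nonzero. So for $i<n$, the span of $\LL_{ij}$ contains a
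unique series $z^{n-i-1}F_{ij}$ with $F_{ij}=1+O(z)$. Directly from the
definition,
\[ F_{n-1,n}=1,\qquad F_{i,n+1}=F_{i-1,i},\qquad
 F_{n-1,n+1}=\frac{g_1}{zX_{n-1,n}}. \]
Whenever $Y_{ij}$ is defined, we claim that
\begin{equation}\label{eq:threeterm}
 F_{i,j+1}=F_{ij}+zY_{ij}F_{i-1,j}.
\end{equation}
The lists $\LL_{ij}$ and $\LL_{i,j+1}$ arise from $\LL_{i+1,j+1}$ by adding
$g_{n-j}$ and $g_{j-i}/z$, respectively, and $\LL_{i-1,j}$ arises by adding
both. So $z^{n-i-1}(F_{i,j+1}-F_{ij})$ lies in the span of $\LL_{i-1,j}$ and
has order at least $n-i$. This proves~\eqref{eq:threeterm} with some scalar
$Y$ in place of $Y_{ij}$.

To find $Y$, move $g_{n-j}$ past $g_1/z,\ldots,g_{j-i-1}/z$. This changes
$D_{ij}$ and $D_{i-1,j}$ by the same sign, so it does not change $Y_{ij}$.
Modulo the span of $\LL_{i+1,j+1}$, the two added series are now
\[ \frac{D_{ij}}{D_{i+1,j+1}}z^{n-i-1}F_{ij}\qquad\text{and}\qquad
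 \frac{D_{i,j+1}}{D_{i+1,j+1}}z^{n-i-1}F_{i,j+1}. \]
Substituting them into $D_{i-1,j}$ gives
$D_{i-1,j}=YD_{ij}D_{i,j+1}/D_{i+1,j+1}$, so $Y=Y_{ij}$.

Order the pairs $i<j\leq n$ by decreasing $i$ and then increasing $j$, and
write $\prec$ for this order. Summing~\eqref{eq:threeterm} gives
\[ F_{kl}=1+z\sum_{(i,j)\prec(k,l)}Y_{ij}F_{i-1,j}
 \qquad\text{for }(k,l)\preceq(1,3). \]
Iterate this equation, starting from $F=F_{n-2,n-1}=F_{n-1,n+1}$. The
successive pairs start at $(n-1,n)$ and obey
$(i_{r+1},j_{r+1})\prec(i_r-1,j_r)$, which is the step rule for walks. They
satisfy $(i_r,j_r)\preceq(n-r,n-r+1)$, so we can iterate $n-1$ times. Let
$m_k$ be the sum of $Y_{i_1j_1}\cdots Y_{i_kj_k}$ over all walks of length
$k$. For $k<n-1$, the coefficient of $z^k$ in $F$ is $m_k$. The coefficient of
$z^{n-1}$ is $m_{n-1}$ plus the product~\eqref{eq:diag}, which comes from the
only sequence that reaches $(1,2)$.

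Since $g_1=\ee_2$ lies in the span of $c_2,\ldots,c_n$, the product
$F\prod_{j=2}^n(1+N_jz)$ is a polynomial of degree at most $n-2$ in $z$. Its
coefficient of $z^{n-1}$ vanishes, so
\[ \frac{M_{2n}B_1}{X_{n-1,n}}
 =\sum_{k=0}^{n-1}e_{n-1-k}(N_2,\ldots,N_n)\,m_k. \]
Every term on the right is positive. Take degrees,
using~\eqref{eq:M2n},~\eqref{eq:degY}, and
\begin{gather*}
 \deg B_1=\nu_2+\cdots+\nu_n-|u|,\qquad
 \deg X_{n-1,n}=\nu_n-a_{n-1,n},\\
 \deg e_{n-1-k}(N_2,\ldots,N_n)=\nu_2+\cdots+\nu_{n-k}.
\end{gather*}
We obtain
\[ \theta(w,u)=\max_v\Bigl(\nu_n-a_{n-1,n}
  +\sum_{r=1}^k(y_{i_rj_r}-\nu_{n+1-r})\Bigr)
  =\max_v\bigl(\nu_{n-k}+L(v)\bigr), \]
where $v$ runs over walks of length $k\leq n-1$. This proves
Proposition~\ref{prop:walk}.\qed

\end{document}
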